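\documentclass[aps,prx,reprint,superscriptaddress]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Failure of ground-state overlap dominance for arbitrarily weak quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damerow and Kehrein conjectured that, after a quench within one phase, no
eigenstate overlaps more with the initial state than the final ground state does.
The known exact counterexamples are free-fermion models and need a quench above a
finite threshold. We prove that interacting systems can violate the conjecture at
arbitrarily weak quenches. For small perturbations of a classical Hamiltonian with
an isolated excitation, one excited state outweighs the ground state by a factor
proportional to the volume $N$. This covers small transverse-field quenches in the
ferromagnetic phase of the ANNNI chain and of the Ising model in two or more
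dimensions, as well as almost every quench of a weakly coupled paramagnet. For an
arbitrary gapped spin system and a quench amplitude of order $N^{-1/2}$, we also
derive the limiting work distribution and a spectral criterion for the conjecture.
\end{abstract}

\maketitle

Damerow and Kehrein~\cite{DK} conjectured that a quench between two Hamiltonians in
one phase satisfies, for large systems,
\begin{equation}
\max_n p_n=p_0,
\qquad
p_n=\bigl|\langle\psi_n^{(f)}|GS_i\rangle\bigr|^2 .
\label{eq:conj}
\end{equation}
The states $|\psi_n^{(f)}\rangle$ diagonalize the final Hamiltonian, $n=0$ labels
its ground state, and $|GS_i\rangle$ is the initial ground state.
Gu~\cite{Gu} gave a free-fermion counterexample. Haque~\cite{Haque} showed that, for
free fermions with $2\times2$ momentum sectors, Eq.~(\ref{eq:conj}) holds exactly
when no Bloch vector turns by more than $\pi/2$. In that class every sufficiently
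weak quench obeys the conjecture. These results therefore leave open the expectation
of Ref.~\cite{DK} that Eq.~(\ref{eq:conj}) holds in a finite parameter region away
from phase transitions. We disprove this weaker statement, in particular for the
axial next-nearest-neighbor Ising (ANNNI) chain studied in Ref.~\cite{DK}.

Take a periodic lattice of $N=L^d$ cells with $\nu$ qubits each. Let $|I\rangle$ be
the basis state in which the set $I$ of qubits is excited. The Hamiltonians are
\begin{equation}
H_{i,f}=H_0+V_{i,f},
\end{equation}
where $H_0$ and $V_{i,f}$ are translation-invariant sums of $L$-independent local
terms. The terms of $H_0$ are diagonal, and
\begin{equation}
H_0|I\rangle=E(I)|I\rangle,
\quad E(\emptyset)=0,
\quad E(I)\ge\gamma|I|
\label{eq:H0}
\end{equation}
with $\gamma>0$. The perturbations belong to a fixed finite-dimensional space of
Hermitian interactions. We write $\|V\|$ for the norm of the couplings and set
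$\varepsilon=\max(\|V_i\|,\|V_f\|)$.

To allow for symmetry sectors, we restrict $I$ to a translation-invariant family
$\mathcal S$. It must contain $\emptyset$, be closed under disjoint unions, and span
a subspace invariant under the perturbations. We work in this subspace, with
eigenstates of definite momentum. Finally, we assume that one fixed nonempty set
$I_0\in\mathcal S$, of energy $\omega_0=E(I_0)$, is isolated: for some $\eta>0$,
\begin{equation}
|E(I)-\omega_0|\ge\eta
\label{eq:iso}
\end{equation}
for every $I\in\mathcal S$ that is not a translate of $I_0$. Throughout, $L$ is
large, and all constants, including those in $O(\cdot)$, are independent of $L$.

Our main result is the following. There is an $\varepsilon_0>0$ such that, for
$\varepsilon<\varepsilon_0$, $H_i$ and $H_f$ are in the same gapped phase and $H_f$
has an excited eigenstate, labeled $n=1$, with
\begin{subequations}
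\label{eq:main}
\begin{align}
\frac{p_1}{p_0}&=N\,|g_N|^2,\\
g_N&=-\frac{\langle I_0|V_i-V_f|\emptyset\rangle}{\omega_0}
+O\bigl(\varepsilon\|V_i-V_f\|\bigr).
\end{align}
\end{subequations}
Moreover, $g_N$ converges, exponentially fast in $L$, to a real-analytic function
$g$ of the couplings. Whenever $g\neq0$, Eq.~(\ref{eq:conj}) thus fails for all
large $N$. The quench is fixed here, so ordinary perturbation theory for the
overlaps, which requires $N\|V_i-V_f\|^2\ll1$, does not apply.

We begin with the ground states, using the exponential ansatz of
Refs.~\cite{KT,DattaKennedy} in the form given by Yarotsky~\cite{Yarotsky}. Let
$c_j$ be the raising operator of qubit $j$, and $c_I=\prod_{j\in I}c_j$. These
operators commute, and $c_Ic_J=0$ if $I$ and $J$ intersect. For a vector
$u=\sum_Iu_I|I\rangle$, put $\hat u=\sum_Iu_Ic_I$ and
\begin{subequations}
\begin{align}
\|u\|_0&=\frac1N\sum_I e^{2|I|}|u_I|,\\
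\|u\|_1&=\frac1N\sum_I |I|\,e^{2|I|}|u_I| .
\end{align}
\end{subequations}
Let $Q=1-|\emptyset\rangle\langle\emptyset|$, and call $u$ an amplitude if it is
translation invariant and $Qu=u$. An amplitude obeys
\begin{equation}
\sum_{I\ni j}e^{2|I|}|u_I|\le\|u\|_1
\label{eq:local}
\end{equation}
for every qubit $j$.

In the operator norm induced by $\|\cdot\|_0$, the norm of $c_I$ is at most
$e^{2|I|}$. The norm of a local term $T$ with support $X$ is at most a constant
times its usual norm. The only part of $\hat u$ that can fail to commute with $T$ is
$\hat u_X=\sum_{I\cap X\ne\emptyset}u_Ic_I$, whose norm is at most $|X|\|u\|_1$ by
Eq.~(\ref{eq:local}). For $H=H_0+V$ we therefore have
\begin{equation}
e^{-\hat u}He^{\hat u}=\sum_T e^{-\hat u_X}\,T\,e^{\hat u_X},
\label{eq:dressed}
\end{equation}
a sum of $O(N)$ uniformly bounded terms. Since $|\emptyset\rangle$ has
$\|\cdot\|_0$ norm $1/N$,
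\begin{equation}
Qe^{-\hat u}He^{\hat u}|\emptyset\rangle
=H_0u+QV|\emptyset\rangle+R(u,V),
\label{eq:KT}
\end{equation}
where $R$ is analytic, starts at second order in $(u,V)$, and is bounded in
$\|\cdot\|_0$ when $\|u\|_1$ and $\|V\|$ are bounded. Equation~(\ref{eq:H0}) gives
$\|H_0^{-1}u\|_1\le\|u\|_0/\gamma$. Hence
$u\mapsto-H_0^{-1}[QV|\emptyset\rangle+R(u,V)]$ is a contraction on a small
$\|\cdot\|_1$ ball. Its fixed point
\begin{equation}
u(V)=-H_0^{-1}QV|\emptyset\rangle+O(\|V\|^2)
\label{eq:u}
\end{equation}
is analytic in an $L$-independent ball of complex couplings. It makes
Eq.~(\ref{eq:KT}) vanish, so $|\Omega\rangle=e^{\hat u}|\emptyset\rangle$ is an
eigenvector of $H$, with some eigenvalue $\mathcal E$.

Write $\tilde H=e^{-\hat u}(H-\mathcal E)e^{\hat u}=H_0+W$. Because
$\tilde H|\emptyset\rangle=0$, we have
$\tilde H|I\rangle=[\tilde H,c_I]|\emptyset\rangle$. Only the $O(|I|)$ terms of
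Eq.~(\ref{eq:dressed}) with $X\cap I\ne\emptyset$ contribute to this commutator.
Each is within $O(\varepsilon)$ of its value at $u=V=0$, where the result is
$E(I)|I\rangle$. Thus, for every vector $v$,
\begin{equation}
\|Wv\|_0\le C\varepsilon\|v\|_1 .
\label{eq:W}
\end{equation}
The spectrum of $H-\mathcal E$ consists of $0$ and the spectrum of $\tilde H$
compressed to the range of $Q$. By Eq.~(\ref{eq:W}) and Gershgorin's theorem for
weighted column sums, the latter lies in the discs
\begin{equation}
|z-E(I)|\le C\varepsilon|I|,\qquad I\neq\emptyset .
\label{eq:discs}
\end{equation}
For small $\varepsilon$, $|\Omega\rangle$ is therefore the nondegenerate ground
state, with a gap of at least $\gamma/2$. This holds along the whole straight path
from $H_i$ to $H_f$, which preserves all their common symmetries. The quench thus
stays within one phase in the sense of Ref.~\cite{DK}.

We next construct the excited state, with $u=u_f$ and $W$ evaluated at $V_f$.
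Equations~(\ref{eq:H0}) and (\ref{eq:iso}) imply $|E(I)-\omega_0|\ge c|I|$, with
$c>0$, unless $I$ is a translate of $I_0$. Let $P$ project onto the nonempty sets
that are not such translates. We look for an amplitude
\begin{equation}
v=\sum_a|I_0+a\rangle+y,\qquad y=Py,
\end{equation}
with $a$ running over the $N$ translations. The equation $Q\tilde Hv=\omega v$ is
equivalent to $\omega=\omega_0+\langle I_0|W|v\rangle$ together with
\begin{equation}
y=(H_0-\omega_0)^{-1}P\bigl[\langle I_0|W|v\rangle\,y-Wv\bigr].
\label{eq:y}
\end{equation}
Translation invariance gives $|\langle I_0|W|v\rangle|\le\|Wv\|_0$, and
$(H_0-\omega_0)^{-1}P$ is bounded from $\|\cdot\|_0$ to $\|\cdot\|_1$. By
Eq.~(\ref{eq:W}), the right side of Eq.~(\ref{eq:y}) is then a contraction on
$\|y\|_1\le1$. Its fixed point is analytic in $V_f$, with
$\|y\|_1=O(\varepsilon)$ and $\omega=\omega_0+O(\varepsilon)$.

Since $\tilde Hv-\omega v$ is a multiple of $|\emptyset\rangle$ and $\omega\neq0$,
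adding a suitable multiple of $|\emptyset\rangle$ to $v$ gives an eigenvector of
$\tilde H$. Hence
\begin{equation}
|\varphi\rangle=(\hat v+\kappa)|\Omega_f\rangle
\end{equation}
is an exact eigenstate of $H_f$ with excitation energy $\omega$. The constant
$\kappa$ is fixed by $\langle\Omega_f|\varphi\rangle=0$. The disc around $\omega_0$
in Eq.~(\ref{eq:discs}) is disjoint from all others and belongs to a single
translation orbit. Gershgorin's theorem at zero momentum shows that this level is
nondegenerate there. It is the state $n=1$.

The overlaps are exponentially small in $N$, so we compute their ratio from a
generating function. For two amplitudes $w$ and $u$, let
\begin{equation}
Z(w,u)=\langle\emptyset|\exp\Bigl(\sum_Iw_Ic_I^\dagger\Bigr)
e^{\hat u}|\emptyset\rangle .
\end{equation}
This is a sum over pairs of partitions of a common set of qubits. Each block $I$ of
the first partition carries a factor $w_I$, and each block of the second a factor
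$u_I$. Group the blocks into components connected by intersections. Then $Z$ is the
partition function of a gas of disjoint sets $Y$, whose activity $\zeta(Y)$ is the
sum over connected pairs of partitions of $Y$.

The blocks of a connected pair have a spanning tree, rooted at a block containing
any prescribed $j\in Y$. Give the blocks the weights $|w_I|e^{|I|}$ or
$|u_I|e^{|I|}$. Let $t_n$ be the total weight of such trees with at most $n$
generations, maximized over $j$. Summing over the subtrees attached to the root
gives $t_0=0$ and
\begin{equation}
t_{n+1}\le\max_j\sum_{I\ni j}\bigl(|w_I|+|u_I|\bigr)e^{|I|(1+t_n)} .
\end{equation}
If $\|w\|_1,\|u\|_1\le1/2$, Eq.~(\ref{eq:local}) yields $t_n\le1$ by induction.
Therefore
\begin{equation}
\sum_{Y\ni j}|\zeta(Y)|e^{|Y|}\le1\quad\text{for all }j.
\end{equation}
Under this condition the Koteck\'y--Preiss theorem~\cite{KP} states that $Z\ne0$,
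that $\ln Z$ is an absolutely convergent sum over connected clusters, and that
$|\ln Z|$ is at most the number of qubits. So $F=N^{-1}\ln Z$ is analytic on this
domain, with $|F|\le\nu$.

Let $M_{w,u}[a,b]$ be the mixed second derivative of $F$, taken in the direction $a$
for $w$ and $b$ for $u$. Since $Z=1+\sum_Iw_Iu_I+\cdots$, Cauchy's estimates give
\begin{equation}
M_{w,u}[a,b]=\frac1N\sum_Ia_Ib_I+O\bigl(\varepsilon\|a\|_1\|b\|_1\bigr)
\label{eq:M}
\end{equation}
whenever $\|w\|_1,\|u\|_1=O(\varepsilon)$.

Denote complex conjugation by a bar. Then
$\langle\Omega_f|\Omega_i\rangle=Z(\bar u_f,u_i)\ne0$, and
\begin{equation}
\frac{\langle\varphi|\Omega_i\rangle}{\langle\Omega_f|\Omega_i\rangle}
=\bar\kappa+N\,\partial_wF(\bar u_f,u_i)[\bar v].
\end{equation}
By orthogonality this expression vanishes at $u_i=u_f$. With $\delta u=u_i-u_f$, it
follows that
\begin{subequations}
\label{eq:exact}
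\begin{align}
\frac{\langle\varphi|\Omega_i\rangle}{\langle\Omega_f|\Omega_i\rangle}
&=N\int_0^1M_{\bar u_f,\,u_f+s\delta u}[\bar v,\delta u]\,ds
\equiv N\alpha_N,\\
\frac{\langle\varphi|\varphi\rangle}{\langle\Omega_f|\Omega_f\rangle}
&=N\,M_{\bar u_f,u_f}[\bar v,v]\equiv N\beta_N .
\end{align}
\end{subequations}
Thus $p_1/p_0=N|g_N|^2$ with $g_N=\alpha_N/\sqrt{\beta_N}$.
Equation~(\ref{eq:M}) and $\|y\|_1=O(\varepsilon)$ give
\begin{equation}
\alpha_N=\delta u_{I_0}+O(\varepsilon\|\delta u\|_1),
\qquad
\beta_N=1+O(\varepsilon).
\end{equation}
By Eq.~(\ref{eq:u}) and analyticity,
\begin{equation}
\delta u=-H_0^{-1}Q(V_i-V_f)|\emptyset\rangle+O(\varepsilon\|V_i-V_f\|).
\end{equation}
This proves Eq.~(\ref{eq:main}).

It remains to let $L\to\infty$. As functions of the real couplings, $\bar u_f$ and
$\bar v$ also have analytic continuations. Hence $g_N$ is analytic and bounded on an
$L$-independent complex ball. By induction in Eqs.~(\ref{eq:KT}) and (\ref{eq:y}),
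the terms of order $m$ in $u$ and $v$ are built from $O(m)$ local terms and
translates of $I_0$ with connected union. The same is then true of $\alpha_N$ and
$\beta_N$, because only connected clusters enter $\ln Z$. For $m\le c'L$, with a
small constant $c'>0$, such clusters cannot wind around the lattice. These Taylor
coefficients of $g_N$ are therefore independent of $L$. On a smaller ball the
remaining terms are exponentially small in $L$ by Cauchy's estimate, which proves
the stated convergence.

We now apply the result to the ANNNI ring, in the convention of Ref.~\cite{DK}:
\begin{equation}
H=-\sum_j\bigl(\sigma_j^z\sigma_{j+1}^z+\Delta\,\sigma_j^z\sigma_{j+2}^z
+h\,\sigma_j^x\bigr).
\end{equation}
For $\Delta>-1/2$ and small $h>0$ it is ferromagnetic. By the Perron--Frobenius
theorem its ground state is even under the global spin flip. Odd states have zero
overlap with it, and the gap refers to the even sector. As qubits we take the domain
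walls $n_j=(1-\sigma_j^z\sigma_{j+1}^z)/2$. The even sector is spanned by the family
$\mathcal S$ of sets with an even number of elements, and $\sigma^x_j$ flips two
adjacent qubits. Up to a constant,
\begin{equation}
H_0=(2+4\Delta)\sum_jn_j-4\Delta\sum_jn_jn_{j+1},
\end{equation}
so Eq.~(\ref{eq:H0}) holds with $\gamma=\min(2,2+4\Delta)$.

Let $I_0$ be a pair of adjacent walls, that is, a single reversed spin, with
$\omega_0=4+4\Delta$. A set of $2k$ walls containing $b$ adjacent pairs has energy
$(4+8\Delta)k-4\Delta b$. Only finitely many such energies lie below any bound, so
Eq.~(\ref{eq:iso}) holds unless another set has energy exactly $\omega_0$. For
$\Delta>0$, two separated walls cost $4+8\Delta$, and $k\ge2$ costs at least
$8+4\Delta$ on a large ring. For $\Delta<0$, any other set with $b\ge1$ costs more
than $\omega_0$, while $b=0$ gives $\omega_0$ only if $\Delta=-(k-1)/(2k-1)$. Hence
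$I_0$ is isolated for all
\begin{equation}
\Delta>-\tfrac12,\qquad
\Delta\notin\bigl\{0,-\tfrac13,-\tfrac25,-\tfrac37,\dots\bigr\}.
\label{eq:Delta}
\end{equation}
Since $\langle I_0|V|\emptyset\rangle=-h$, for each such $\Delta$ there is an
$h_*>0$ such that
\begin{equation}
\frac{p_1}{p_0}=\frac{N(h_i-h_f)^2}{16(1+\Delta)^2}
\bigl[1+O(h_i+h_f)\bigr]
\label{eq:annni}
\end{equation}
for all $0<h_i,h_f<h_*$, with a bracket between $1/2$ and $2$. Every quench
$h_i\ne h_f$ in this range violates the conjecture for large $N$.

At $\Delta=-1/4$, for example, the excited state overtakes the ground state at
$N\simeq9/(h_i-h_f)^2$. For small fields this is far beyond the reach of exact
diagonalization. The excluded value $\Delta=0$ is the transverse-field Ising chain,
where the two walls are unbound and the conjecture is true~\cite{DK}.

That property of the Ising model is special to one dimension. On a hypercubic
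lattice with $d\ge2$, take
\begin{equation}
H=-\sum_{\langle jl\rangle}\sigma_j^z\sigma_l^z-h\sum_j\sigma_j^x .
\end{equation}
The qubits are now the bonds, $E(I)=2|I|$, and the even sector is spanned by the
edge boundaries of sets of sites. Let $I_0$ consist of the $2d$ bonds at one site.
For large $L$, every nonempty edge boundary other than its translates is longer, by
the edge-isoperimetric inequality. Therefore, at small fields,
\begin{equation}
\frac{p_1}{p_0}=\frac{N(h_i-h_f)^2}{16d^2}\bigl[1+O(h_i+h_f)\bigr].
\end{equation}

The violation is also generic. If some admissible $V$ has
$\langle I_0|V|\emptyset\rangle\ne0$, then Eq.~(\ref{eq:main}) shows that the
analytic function $g$ is not identically zero. The conjecture then fails on an open
dense subset of full measure of the pairs $(V_i,V_f)$ with
$\varepsilon<\varepsilon_0$. This applies in any dimension to the paramagnet
$H_0=\sum_jc_jc_j^\dagger$, with $I_0$ a single site and arbitrary perturbations of
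a fixed range. In all these examples the fidelity per site,
\begin{align}
N^{-1}\ln p_0={}&F(\bar u_f,u_i)+F(\bar u_i,u_f)\nonumber\\
&-F(\bar u_f,u_f)-F(\bar u_i,u_i),
\end{align}
is analytic uniformly in $N$. Contrary to an argument in Ref.~\cite{DK}, such
analyticity does not imply a finite region of validity.

The mechanism extends beyond weak coupling. Let $H_\lambda=H_f+\lambda V$ be any
finite-range, translation-invariant spin Hamiltonian. Assume only that, for
$0\le\lambda\le\lambda_0$ and all large $L$, it has a nondegenerate ground state
$|\lambda\rangle$ with energy $E_\lambda$ and gap at least $\gamma>0$. Let
$\omega_n$ be the excitation energies of $H_f$, and $V_{n0}$ the matrix elements of
$V$ in its eigenbasis. The measure
\begin{equation}
\rho_N=\frac1N\sum_{n\ne0}\frac{|V_{n0}|^2}{\omega_n^2}\,\delta_{\omega_n}
\end{equation}
resolves the fidelity susceptibility per cell in energy. For $H_i=H_\lambda$ with
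$\lambda=x/\sqrt N$, we show that $G(t)=\sum_np_ne^{-i\omega_nt}$ obeys
\begin{equation}
G(t)=\exp\Bigl[x^2\!\int(e^{-i\omega t}-1)\,d\rho_N\Bigr]+O(N^{-1/2}),
\label{eq:G}
\end{equation}
uniformly for bounded $x$ and $t$.

Call an operator extensive if it is the sum of the $N$ translates of a quasilocal
operator. Here quasilocal means of bounded norm and approximable, within $C_kr^{-k}$
for every $k$, by operators supported in a ball of radius $r$. The constants must be
independent of $L$ and $\lambda$. Write
$\tau_t^\lambda(B)=e^{itH_\lambda}Be^{-itH_\lambda}$, and let
$\langle\cdot\rangle_\lambda$ be the expectation in $|\lambda\rangle$.

We use two standard facts. First, commutators of extensive operators are extensive,
and so is $\tau^\lambda_t(B)$ for extensive $B$, with constants growing at most
polynomially in $t$. This follows from the Lieb--Robinson bound~\cite{NSY}. Second,
a gap implies exponential clustering~\cite{HK}, so that for extensive $B$
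\begin{equation}
\bigl\|(B-\langle B\rangle_\lambda)|\lambda\rangle\bigr\|=O(\sqrt N).
\label{eq:var}
\end{equation}
Call $B_\lambda$ regular if both $B_\lambda$ and $\partial_\lambda B_\lambda$ are
extensive. Commutators preserve regularity. By Duhamel's formula so does
$\tau^\lambda_t$, again with polynomial growth in $t$.

Choose a smooth function $q(\omega)$ equal to $0$ for $\omega\le\gamma/2$ and to $1$
for $\omega\ge\gamma$. The function $q/\omega^2$ and all its derivatives are
integrable. Hence $q/\omega^2=\int\xi(t)e^{-i\omega t}dt$, with $\xi$ bounded and
decaying faster than any power. As in quasiadiabatic continuation~\cite{HW}, we
filter $V$ and obtain the regular operators
\begin{subequations}
\begin{align}
A&=\int\xi(t)\,\tau_t^\lambda\bigl([[V,H_\lambda],H_\lambda]\bigr)\,dt,\\
K&=\int\xi(t)\,\tau_t^\lambda\bigl([V,H_\lambda]\bigr)\,dt .
\end{align}
\end{subequations}
A matrix element of $V$ that lowers the energy of $H_\lambda$ by $\omega$ is
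multiplied by $q(\omega)$ in $A$ and by $q(\omega)/\omega$ in $K$. Therefore, with a
suitable choice of phase,
\begin{gather}
A|\lambda\rangle=K|\lambda\rangle=0,\qquad
\partial_\lambda|\lambda\rangle=-K^\dagger|\lambda\rangle,\nonumber\\
\langle\lambda|A=\langle\lambda|(V-\langle V\rangle_\lambda).
\label{eq:AK}
\end{gather}
For regular $B$ it follows that
\begin{equation}
\frac{d\langle B\rangle_\lambda}{d\lambda}
=\bigl\langle\partial_\lambda B-[K,B]-[B,K^\dagger]\bigr\rangle_\lambda=O(N).
\label{eq:lip}
\end{equation}

Let $U=e^{-it(H_f-E_0)}$, so that $G=\langle\lambda|U|\lambda\rangle$. Using
$H_f=H_\lambda-\lambda V$, $E'_\lambda=\langle V\rangle_\lambda$, and
Eq.~(\ref{eq:AK}), we find
\begin{equation}
i\dot G=m_\lambda G-\lambda\langle\lambda|U\tau_t^0(A)|\lambda\rangle,
\end{equation}
where $m_\lambda=E_\lambda-\lambda E_\lambda'-E_0$. Duhamel's formula gives
$\tau^0_t(A)=\tau_t^\lambda(A)-i\lambda D$, with the regular operator
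\begin{equation}
D=\int_0^t\tau^0_{t-s}\bigl([V,\tau_s^\lambda(A)]\bigr)\,ds .
\end{equation}
Since $\tau_t^\lambda(A)|\lambda\rangle=0$, Eq.~(\ref{eq:var}) yields
\begin{equation}
i\dot G=\bigl(m_\lambda+i\lambda^2\langle D\rangle_\lambda\bigr)G
+O(\lambda^2\sqrt N).
\label{eq:ode}
\end{equation}

By Eq.~(\ref{eq:lip}) we may evaluate $\langle D\rangle_\lambda$ at $\lambda=0$,
with an error $O(N\lambda)$. The same holds for
$E''_\lambda=-\langle[K,V]+[V,K^\dagger]\rangle_\lambda$. Inserting the eigenstates
of $H_f$ and using $m'_\lambda=-\lambda E''_\lambda$, we obtain
\begin{subequations}
\begin{align}
\langle D\rangle_\lambda&=iN\int\omega(1-e^{-i\omega t})\,d\rho_N+O(N\lambda),\\
m_\lambda&=N\lambda^2\int\omega\,d\rho_N+O(N\lambda^3).
\end{align}
\end{subequations}
Equation~(\ref{eq:ode}) becomes
\begin{equation}
i\dot G=x^2G\int\omega e^{-i\omega t}d\rho_N+O(N^{-1/2}),
\end{equation}
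and integration from $G(0)=1$ proves Eq.~(\ref{eq:G}).

The measures $\rho_N$ are supported in $[\gamma,\infty)$ and have bounded second
moments by Eq.~(\ref{eq:var}). Every sequence of sizes thus has a subsequence along
which they converge weakly to some $\rho$, of total mass $\chi$. Along it, L\'evy's
continuity theorem gives the compound Poisson law
\begin{equation}
\sum_np_n\delta_{\omega_n}\;\longrightarrow\;
\mathcal P_x=e^{-x^2\chi}\sum_{k\ge0}\frac{x^{2k}}{k!}\,\rho^{*k},
\label{eq:poisson}
\end{equation}
where $\rho^{*k}$ is the $k$-fold convolution. The gap implies
$p_0\to e^{-x^2\chi}$. Weak convergence also implies that
$\limsup\max_{n\neq0}p_n$ is at most the largest atom of $\mathcal P_x$ at positive
energy. Both statements remain true if $x$ is replaced by a convergent sequence.

Equation~(\ref{eq:poisson}) gives the following criterion. If $\rho$ has no atom,
then $\mathcal P_x$ has none at positive energy. For every $X$, the conjecture then
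holds for all $\lambda\le X/\sqrt N$ once $N$ is large.

Suppose instead that $\rho$ has an atom of mass $a>0$ at $\omega_*$. Suppose also
that a fixed open interval around $\omega_*$ contains at most $\ell$ eigenstates
with the momentum of the ground state. Asymptotically these states share a weight of
at least $ax^2e^{-x^2\chi}$, so
\begin{equation}
\liminf_{N\to\infty}\,\max_{n\ne0}\frac{p_n}{p_0}\ge\frac{ax^2}{\ell}.
\end{equation}
The conjecture fails for $x^2>\ell/a$, and no $N$-independent region of validity
exists. If $\omega_*$ is the only atom and $\ell=1$, the atoms of $\mathcal P_x$
have masses $e^{-x^2\chi}(ax^2)^k/k!$. For $ax^2<1$ the one at zero energy is the
largest, so the threshold is sharp:
\begin{equation}
\lambda_c=\frac{1+o(1)}{\sqrt{aN}} .
\end{equation}

In summary, ground-state dominance cannot be restored by restricting to weak
quenches far from criticality. It is lost when the quench creates an isolated
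particle or bound state at rest. This happens generically in weakly coupled
paramagnets, and it happens in the ANNNI chain with all its symmetries intact. We
have proved the failure at a fixed quench only for $\varepsilon<\varepsilon_0$; for
general gapped systems our results concern amplitudes of order $N^{-1/2}$. Whether
an interacting system with atomless $\rho$ obeys Eq.~(\ref{eq:conj}) at a fixed
small amplitude remains open.

\emph{Note on related work: The growth of a zero-momentum one-particle amplitude as
the square root of the volume is known for boundary states and quenches in
integrable field theory~\cite{KormosPozsgay,HKT}, and the creation of such particles
appears in first-order quench perturbation theory~\cite{Delfino}. Our construction
of the eigenstates adapts Refs.~\cite{KT,DattaKennedy,Yarotsky}, and diagrammatic
expansions of overlaps were developed in Ref.~\cite{BS}. The interpretation of
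$G(t)$ through work statistics follows Ref.~\cite{Silva}, and
Eq.~(\ref{eq:poisson}) is the law suggested by the bosonic picture of normal
fluctuations~\cite{GVV}. What we add is the volume-uniform ratio~(\ref{eq:main}) at
a fixed quench without integrability, a proof of Eq.~(\ref{eq:G}) from the gap
alone, and their consequences for the conjecture.}

\end{document}
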